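\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\df}{def}

\title{$S^1$-Flows and Nowhere-Zero $3$-Flows in Graphs\\ with a Spanning Triangular Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Li, Luo and Su (arXiv:2608.18725) determined which graphs admit an $S^1$-flow in two incomparable classes: triangularly connected graphs, and graphs with a spanning triangle-tree. We extend both results to all graphs having a spanning $2$-connected subgraph in which every edge lies in a triangle and whose deficiency, a weighted count of certain loosely attached parts, is at most three. Such a graph admits an $S^1$-flow if and only if it is not an odd crystal, and the bound three is best possible. The method also shows that every $4$-edge-connected graph in which each edge lies in a cycle of length at most three admits a nowhere-zero $3$-flow. This proves the case of Tutte's $3$-flow conjecture proposed by Xu and Zhang in 2003.
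\end{abstract}

\section{Introduction}

Graphs are finite and may have parallel edges, but no loops. Loops created by a contraction are discarded. We write $d_G(v)$ and $N_G(v)$ for the degree and the neighborhood of a vertex $v$, and call $v$ a \emph{$k$-vertex} if $d_G(v)=k$. A \emph{digon} is a cycle of length two. A wheel is \emph{odd} if its rim has odd length.

A \emph{flow} assigns a direction and a value to each edge so that inflow equals outflow at every vertex. It is a \emph{nowhere-zero $3$-flow} if its values lie in $\{\pm1,\pm2\}$, and an \emph{$S^1$-flow} if its values are unit vectors of $\mathbb R^2$. Unit vector flows were introduced by Jain~\cite{Jain} and Thomassen~\cite{Thomassen}. The two notions are related as follows.

\begin{theorem}[\cite{Thomassen}]\label{thm:thomassen}
Every graph with a nowhere-zero $3$-flow admits an $S^1$-flow.
\end{theorem}

The converse is false~\cite{Thomassen}, and exact criteria for $S^1$-flows are known only for special classes of graphs; see~\cite{LLLS,WCLZ}. The classes that concern us are built from triangles.

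\begin{definition}
\begin{enumerate}[label=(\arabic*)]
\item A \emph{$2$-tree} is built from a single edge by repeatedly joining a new vertex to both ends of an edge already present. A \emph{triangle-tree} is a $2$-tree with at least three vertices, and its $2$-vertices are its \emph{leaves}.
\item A \emph{crystal} is obtained from a triangle-tree with exactly two leaves by joining these leaves. It is \emph{odd} if all its degrees are odd.
\item A simple graph is \emph{triangular} if every edge lies in a triangle. Two of its edges are equivalent if they are linked by a sequence of triangles in which consecutive triangles share an edge. The subgraphs formed by the equivalence classes are the \emph{triangular components}. A connected triangular graph with just one triangular component is \emph{triangularly connected}.
\end{enumerate}
\end{definition}

The definition of triangular connectivity in (3) is that of~\cite{Fan}, and it includes the graphs so named in~\cite{LLLS}. Building on the $3$-flow theorems of Fan et al.~\cite{Fan} and Li, Li and Wang~\cite{LLW}, Li, Li, Luo and Su obtained two characterizations.

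\begin{theorem}[{\cite[Theorem 1.7]{LLLS}}]\label{thm:LLLS}
\begin{enumerate}[label=(\arabic*)]
\item The only triangularly connected graphs without an $S^1$-flow are the odd wheels.
\item The only graphs with a spanning triangle-tree and without an $S^1$-flow are the odd crystals.
\end{enumerate}
\end{theorem}

In both parts a single triangularly connected subgraph reaches every vertex. Much less is known when there are many triangular components, even under strong connectivity assumptions. Tutte's $3$-flow conjecture asserts that every $4$-edge-connected graph admits a nowhere-zero $3$-flow. It holds for $6$-edge-connected graphs~\cite{LTWZ}, and Xu and Zhang proposed the following special case.

\begin{conjecture}[\cite{XZ}; see also \cite{HLZZZ,LXZ}]\label{conj:XZ}
If $G$ is $4$-edge-connected and each edge of $G$ lies in a cycle of length at most three, then $G$ admits a nowhere-zero $3$-flow.
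\end{conjecture}

Fan et al.~\cite{Fan} settled the triangularly connected case. Hou et al.~\cite{HLZZZ} settled the case in which every edge lies in at least two triangles. Zhou~\cite{Zhou} settled the case in which every triangular component either is $\Z_3$-connected or has no nowhere-zero $3$-flow. In the last two cases the graph is even $\Z_3$-connected (see Section~\ref{sec:reduction}), but Lai, Xu and Zhou~\cite{LXZ} showed that this stronger conclusion fails in general. To our knowledge, Conjecture~\ref{conj:XZ} has remained open, as has its weakening to $S^1$-flows.

Our main theorem allows any number of triangular components and restricts only those that are loosely attached to the rest of the graph.

\begin{definition}
Let $H$ be a triangular graph. An \emph{attachment} is a vertex that belongs to at least two triangular components, and $a(K)$ is the number of attachments in a triangular component $K$. Call $K$ \emph{weak} if $|V(K)|$ is even, $a(K)\le3$, and some vertex $v$ of $K$ has $d_H(v)\le3$. The \emph{deficiency} of $H$ is
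\[
\df(H)=\sum_{K\text{ weak}}\min\{2,\,4-a(K)\}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ be a graph with a spanning $2$-connected triangular subgraph $H$ such that $\df(H)\le3$.
\begin{enumerate}[label=(\arabic*)]
\item $G$ admits an $S^1$-flow if and only if $G$ is not an odd crystal.
\item If $\df(H)=0$, or if $H$ is not triangularly connected, then $G$ admits a nowhere-zero $3$-flow.
\end{enumerate}
Both statements become false if $\df(H)=4$ is allowed.
\end{theorem}

A triangularly connected graph, and in particular a triangle-tree, is $2$-connected and has deficiency at most two. Moreover, a triangularly connected crystal is a wheel, since the two leaves then have a common neighbor, which lies in every triangle of the triangle-tree. Hence Theorem~\ref{thm:main} contains both parts of Theorem~\ref{thm:LLLS}.

Kochol~\cite{Kochol} showed that Tutte's conjecture is equivalent to the assertion that every bridgeless graph with at most three $3$-edge-cuts admits a nowhere-zero $3$-flow. Our second theorem proves Conjecture~\ref{conj:XZ} in this stronger form. The graph $K_4$ shows that ``three'' cannot be raised in either part.

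\begin{theorem}\label{thm:XZ}
A graph $G$ admits a nowhere-zero $3$-flow in each of the following cases:
\begin{enumerate}[label=(\arabic*)]
\item $G$ is $2$-connected and triangular, and has at most three $3$-vertices;
\item each edge of $G$ lies in a cycle of length at most three, and $G$ has at most three $3$-edge-cuts.
\end{enumerate}
\end{theorem}

We record the most immediate consequences.

\begin{corollary}
A graph $G$ admits an $S^1$-flow if it satisfies one of the following:
\begin{enumerate}[label=(\arabic*)]
\item $G$ has a spanning triangularly connected subgraph and is not an odd crystal;
\item $G$ has a spanning $2$-connected triangular subgraph of minimum degree at least four;
\item $G$ is $4$-edge-connected and each edge of $G$ lies in a cycle of length at most three.
\end{enumerate}
In cases (2) and (3), $G$ admits a nowhere-zero $3$-flow.
\end{corollary}

The idea of the proof is to turn the existence of a $3$-flow into a parity problem. Section~\ref{sec:reduction} defines what it means for a subgraph to absorb a set of vertices. Section~\ref{sec:tc} shows that a triangularly connected graph absorbs every even set of its vertices, with at most one exception. In Section~\ref{sec:proofs} we distribute the odd-degree vertices among the triangular components so as to avoid all the exceptions, and deduce the two theorems. Section~\ref{sec:remarks} gives the sharpness example and an open case. Results of~\cite{LLLS} are used only for the triangularly connected case of Theorem~\ref{thm:main}(1), for the odd crystals, and for the example.

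\section{Reduction operations for $3$-flows}\label{sec:reduction}

The \emph{boundary} of an orientation $D$ is the $\Z_3$-valued function $\partial D(v)=d_D^+(v)-d_D^-(v)$, which we take to be zero on vertices outside the graph. By a theorem of Tutte (see~\cite{Zhang}), a graph admits a nowhere-zero $3$-flow if and only if it has an orientation with zero boundary. A graph is \emph{$\Z_3$-connected}~\cite{JLPT} if every $\Z_3$-valued function on its vertices with sum zero is a boundary.

A set is \emph{even} if its size is even. We write $\sd$ for symmetric difference and $O(F)$ for the set of odd-degree vertices of a graph $F$.

\subsection{Absorbing a set of vertices}

\begin{definition}
A graph $F$ \emph{simulates} a graph $M$ with $V(M)\subseteq V(F)$ if the boundary of each orientation of $M$ is also the boundary of an orientation of $F$. We say that $F$ \emph{absorbs} a set $X\subseteq V(F)$ if it simulates some graph $M$ with $O(M)=O(F)\sd X$. We call $F$ \emph{nearly absorbing} if it absorbs every even proper subset of $V(F)$.
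\end{definition}

Simulation is transitive, and a subdivision of $M$ simulates $M$. If $F_1,F_2$ are edge-disjoint and $F_i$ simulates $M_i$, then $F_1\cup F_2$ simulates the union of $M_1$ and $M_2$. Such unions are always formed by keeping the edges of the two graphs distinct.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\arabic*)]
\item If $G$ absorbs $O(G)$, then $G$ admits a nowhere-zero $3$-flow.
\item If edge-disjoint subgraphs $F_1,\dots,F_k$ of $G$ absorb $X_1,\dots,X_k$, respectively, then $G$ absorbs $X_1\sd\cdots\sd X_k$.
\item If $F$ simulates $F'$ and $F'$ absorbs $Y$, then $F$ absorbs $O(F)\sd O(F')\sd Y$. In particular, a subdivision of $F'$ absorbs $Y$.
\item A cycle absorbs any set of two of its vertices.
\item A $\Z_3$-connected graph simulates every graph on its vertex set, and absorbs every even set of its vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
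(1) The graph $G$ simulates a graph with all degrees even, and such a graph has an orientation with zero boundary.

(2) Let $F_i$ simulate $M_i$, where $O(M_i)=O(F_i)\sd X_i$. Then $G$ simulates the graph $M$ obtained by replacing the edges of each $F_i$ with those of $M_i$, and $O(M)=O(G)\sd X_1\sd\cdots\sd X_k$.

(3) By transitivity, $F$ simulates a graph $M$ with $O(M)=O(F')\sd Y$.

(4) Let $p,q$ be distinct vertices of the cycle. Directing both of its $(p,q)$-paths from $q$ to $p$ gives the boundary of a single edge directed from $p$ to $q$, because $-2=1$ in $\Z_3$. By symmetry, the cycle simulates the edge $pq$.

(5) Every boundary has sum zero, which gives the first assertion. For the second, simulate a matching covering exactly the even set $O(F)\sd X$.
\end{proof}

\begin{lemma}\label{lem:glue}
The union of two edge-disjoint nearly absorbing graphs with at least two common vertices is nearly absorbing.
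\end{lemma}

\begin{proof}
Let the vertex sets be $V_1,V_2$, and let $X$ be an even proper subset of $V_1\cup V_2$. By symmetry there is a vertex $z\in V_1\setminus X$. Put $X_1=X\cap V_1$ and $X_2=X\setminus V_1$. If these sets are odd, replace each $X_i$ by $X_i\sd\{p\}$, where $p\in(V_1\cap V_2)\setminus\{z\}$. Now both sets are even and avoid $z$.

If $X_2=V_2$, then $z\notin V_2$, and we replace each $X_i$ by $X_i\sd\{p,q\}$ for two distinct common vertices $p,q$. In every case $X_i$ is now an even proper subset of $V_i$, and $X_1\sd X_2=X$. Apply Lemma~\ref{lem:basic}(2).
\end{proof}

\subsection{Lifting a path onto a $2$-tree}

We use the following standard facts. A triangle-tree has a leaf outside any prescribed edge, and deleting a leaf gives a $2$-tree. Consequently the construction of a $2$-tree can start from any of its edges. The next lemma is also standard.

\begin{lemma}\label{lem:greedy}
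If the vertices of a graph can be ordered $v_1,\dots,v_n$ so that each $v_i$ with $i\ge2$ has at least two edges to earlier vertices, then the graph is $\Z_3$-connected.
\end{lemma}

\begin{proof}
Fix a function $\beta$ with sum zero. For $i=n,\dots,2$, orient the edges between $v_i$ and the earlier vertices so that the boundary at $v_i$ becomes $\beta(v_i)$. This is possible since two edges can contribute any of $2,0,-2$. The value at $v_1$ is then correct as well.
\end{proof}

The next argument creates a digon by lifting a path, a device used for triangle-trees in~\cite{LLW}.

\begin{lemma}\label{lem:lift}
Let $T$ be a $2$-tree. Let $P$ be a path of length two joining the ends of an edge of $T$ through a vertex outside $T$, and let $Q$ be a path with both ends in $V(T)$. Suppose that $T,P,Q$ are edge-disjoint. Then $T\cup P\cup Q$ absorbs $X\sd Y$ for every even set $X\subseteq V(T)$ and every two-element set $Y\subseteq V(Q)$.
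\end{lemma}

\begin{proof}
The graph $T\cup P$ is a subdivision of $T$ with one edge doubled. Starting the construction of $T$ at that edge, we see from Lemma~\ref{lem:greedy} that the latter graph is $\Z_3$-connected. So $T\cup P$ simulates every graph on $V(T)$.

Choose a graph $M$ on $V(T)$ with $O(M)=O(T\cup P)\sd X$ that has an edge joining the ends of $Q$; a matching together with a digon will do. Then $T\cup P\cup Q$ simulates $M\cup Q$. This graph has a cycle containing $Q$, so it absorbs $Y$ by Lemma~\ref{lem:basic}(4) and~(2). Since $O(T\cup P\cup Q)\sd O(M\cup Q)=X$, Lemma~\ref{lem:basic}(3) completes the proof.
\end{proof}

\section{Absorption in triangularly connected graphs}\label{sec:tc}

\subsection{Proper subsets of the vertex set}

We begin with three unavoidable configurations. The second underlies the bull-reduction of~\cite{LLW}.

\begin{lemma}\label{lem:config}
Let $T$ be a triangle-tree with at least four vertices, and let $r\in E(T)$. Then $T$ contains one of the following, where none of $u,u',x$ is an end of $r$:
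\begin{enumerate}[label=(\Alph*)]
\item two leaves $u,u'$ with the same neighbors;
\item vertices $u,x$ and an edge $ab$ with $N_T(u)=\{x,a\}$ and $N_T(x)=\{u,a,b\}$;
\item vertices $u,u',x$ and an edge $ab$ with $N_T(u)=\{x,a\}$, $N_T(u')=\{x,b\}$ and $N_T(x)=\{u,u',a,b\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Construct $T$ starting from $r$. The \emph{base} of an added vertex is the edge to whose ends it is joined. The ends of $r$ have depth $0$, and the depth of an added vertex is one more than the larger depth in its base. Let $h$ be the maximum depth. A vertex of depth $h$ belongs to no base and hence is a leaf. If $h=1$, then (A) occurs.

Otherwise take a vertex $x$ of depth $h-1$ in the base of a vertex of depth $h$, and let $ab$ be the base of $x$. Every neighbor of $x$ other than $a,b$ has $x$ in its base, so it is a leaf of depth $h$. Its base is therefore $xa$ or $xb$. If two of these leaves have the same base, then (A) occurs. If not, there are one or two of them, and we obtain (B) or (C), after interchanging $a$ and $b$ if necessary.
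\end{proof}

\begin{lemma}\label{lem:tree}
Every $2$-tree is nearly absorbing.
\end{lemma}

\begin{proof}
Let $X$ be an even proper subset of the vertex set of a $2$-tree $T$, and fix $z\in V(T)\setminus X$. We use induction on $|V(T)|$, applying Lemma~\ref{lem:basic} freely. If $|V(T)|\le3$, then $X$ is empty or is a pair of vertices of a triangle, and we are done.

Otherwise apply Lemma~\ref{lem:config} to an edge $r$ incident with $z$. If a leaf $u$ or $u'$ of the configuration is not in $X$, delete that leaf and use induction. So assume that these leaves belong to $X$. In each case below, the set to which induction is applied is even and avoids $z$.

\medskip\noindent\textbf{Case (A).}
The four edges at $u$ and $u'$ form a cycle, which absorbs $\{u,u'\}$. By induction, $T-u-u'$ absorbs $X\setminus\{u,u'\}$.

\medskip\noindent\textbf{Case (B).}
If $x\in X$, then the triangle $uxa$ absorbs $\{u,x\}$ and $T-u-x$ absorbs $X\setminus\{u,x\}$. If $x\notin X$, consider the $2$-tree $(T-x)+ub$. It absorbs $X$ by induction, and $T-xa$ is a subdivision of it.

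\medskip\noindent\textbf{Case (C).}
The triangles $uxa$ and $u'xb$ and the $2$-tree $T'=T-\{u,u',x\}$ are edge-disjoint. If $x\notin X$, they absorb, respectively,
\[
\{u,x\},\qquad \{u',x\},\qquad X\setminus\{u,u'\}.
\]
If $x\in X$, we may assume by symmetry that $b\ne z$, and they absorb
\[
\{u,x\},\qquad \{u',b\},\qquad (X\setminus\{u,u',x\})\sd\{b\}.
\]
In either case the symmetric difference of the three sets is $X$.
\end{proof}

\begin{theorem}\label{thm:nearly}
Every triangularly connected graph is nearly absorbing.
\end{theorem}

\begin{proof}
Let $K$ be triangularly connected. Choose edge-disjoint triangle-trees $T_1,\dots,T_m$ in $K$, each after the first having at least two vertices in common with the union of its predecessors. Subject to this, let the set $U$ of vertices they cover be as large as possible.

Suppose that $U\ne V(K)$. Follow a sequence of triangles, consecutive ones sharing an edge, from a triangle of $T_1$ to a triangle containing a vertex outside $U$. The first triangle not contained in $K[U]$ has the form $pqw$ with $p,q\in U$ and $w\notin U$. If $pq$ is an edge of some $T_i$, add $w$, $wp$ and $wq$ to $T_i$. Otherwise take $pqw$ as $T_{m+1}$. Either way $U$ grows, a contradiction.

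Thus $T_1\cup\dots\cup T_m$ spans $K$. It is nearly absorbing by Lemmas~\ref{lem:tree} and~\ref{lem:glue}, and so is $K$.
\end{proof}

\subsection{The whole vertex set}

One even set may fail to be absorbed: for instance, $K_4$ does not absorb its vertex set. We show that this requires at least four vertices of small degree. A \emph{$2$-sum} of two graphs is their union when they have exactly one edge and its two ends in common.

\begin{theorem}[Fan et al.~\cite{Fan}]\label{thm:fan}
A triangularly connected graph that is not $\Z_3$-connected can be constructed from triangles and odd wheels by $2$-sums.
\end{theorem}

We call these triangles and wheels \emph{atoms}. The construction can be started from any atom, the others being added one at a time, each along an edge already present.

\begin{theorem}\label{thm:whole}
Let $K$ be a triangularly connected graph with an even number of vertices. If at most three vertices of $K$ have degree at most three, then $K$ absorbs $V(K)$.
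\end{theorem}

\begin{proof}
Put $V=V(K)$, and call a vertex \emph{low} if its degree in $K$ is at most three. Suppose that $K$ does not absorb $V$. By Lemma~\ref{lem:basic}(5), $K$ is not $\Z_3$-connected, so Theorem~\ref{thm:fan} applies.

\medskip\noindent\textbf{Claim 1.} \emph{$K$ has a spanning triangle-tree $T$.}

Let $W$ be a wheel atom, and start the construction from $W$. Every other atom is attached, directly or through earlier atoms, to a unique edge of $W$. Among the atoms attached to a given edge, the one added last has a new vertex that is low. Different edges of $W$ give different low vertices, so at most three edges of $W$ belong to other atoms.

Hence some rim edge of $W$ belongs to no other atom. Indeed, either the rim has at least five edges, or $W=K_4$ and each of its six edges is a rim edge for some choice of hub. Delete one such edge from each wheel atom. Every atom becomes a triangle-tree, and a $2$-sum of triangle-trees is a triangle-tree. This proves Claim~1.

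\medskip\noindent\textbf{Claim 2.} \emph{Every leaf of $T$ is low. In any configuration \textup{(B)} of $T$ the vertex $x$ is low, and configuration \textup{(C)} does not occur.}

Let $u$ be a leaf with $N_T(u)=\{a,b\}$, and suppose that $u$ has two further neighbors $w,w'$ in $K$. Apply Lemma~\ref{lem:lift} to $T-u$ with
\[
P=aub,\qquad Q=wuw',\qquad X=V\setminus\{u,w\},\qquad Y=\{u,w\}.
\]
It follows that $K$ absorbs $V$, a contradiction.

In (B), suppose that $x$ has a neighbor $w\notin\{u,a,b\}$ in $K$. We reach the same contradiction by applying Lemma~\ref{lem:lift} to $T-u-x$ with
\[
P=axb,\qquad Q=wxua,\qquad X=V\setminus\{u,x\},\qquad Y=\{u,x\}.
\]

In (C), the triangles $uxa$ and $u'xb$ absorb $\{u,x\}$ and $\{u',b\}$, while $T-\{u,u',x\}$ absorbs $V\setminus\{u,u',x,b\}$ by Lemma~\ref{lem:tree}. Again $K$ absorbs $V$. This proves Claim~2.

\medskip
Suppose that (B) occurs, so that $u$ and $x$ are low. Lemma~\ref{lem:config} with $r=ux$, together with Claim~2, gives two more low vertices, which is impossible. Thus Lemma~\ref{lem:config} yields (A) for every choice of $r$.

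Take leaves $u,u'$ with the same neighbors $a,b$. Using $r=ua$, we find two leaves different from $u$ with the same neighbors. As $T$ has at most three leaves, one of them is $u'$. So there is a third leaf $u''$ with neighbors $a,b$. The $2$-tree $T-\{u,u',u''\}$ has an odd number of vertices, hence at least three, and so it has a leaf outside the edge $ab$. This is a fourth leaf of $T$, contradicting Claim~2.
\end{proof}

\section{Triangular graphs--Proofs of Theorems~\ref{thm:main} and~\ref{thm:XZ}}\label{sec:proofs}

\subsection{Joins that miss an edge at prescribed vertices}

For an even set $Y$ of vertices of a connected graph, a \emph{$Y$-join} is an edge set that has odd degree exactly at the vertices of $Y$. Such sets exist and form a coset of the binary cycle space. We need the splitting lemma of Fleischner.

\begin{lemma}[\cite{Fleischner}; see also \cite{Zhang}]\label{lem:split}
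Let $q$ be a vertex of degree at least four in a $2$-edge-connected graph. Then some two edges can be detached from $q$ and attached to a new vertex $q'$ so that the resulting graph is $2$-edge-connected.
\end{lemma}

\begin{lemma}\label{lem:join}
Let $\Gamma$ be a $2$-edge-connected graph with at least two vertices, and let $R\subseteq V(\Gamma)$ satisfy
\[
\sum_{q\in R}\max\{0,\,4-d_\Gamma(q)\}\le3.
\]
Then for every even set $Y\subseteq V(\Gamma)$ there is a $Y$-join that omits at least one edge at each vertex of $R$.
\end{lemma}

\begin{proof}
Let $R'$ consist of the vertices of $R$ of degree at least four. Apply Lemma~\ref{lem:split} once to each $q\in R'$, one after another. This gives a $2$-edge-connected graph $\Gamma'$ with the same edges and with a new $2$-vertex $q'$ for each $q\in R'$. Let $Y'$ be the symmetric difference of $Y$ and all the pairs $\{q,q'\}$. Every $Y'$-join of $\Gamma'$ is a $Y$-join of $\Gamma$, and it contains exactly one of the two edges at each $q'$. It therefore omits an edge at each $q\in R'$.

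Now choose a $Y'$-join $J$ uniformly at random. Let $q\in R\setminus R'$ have degree $d\in\{2,3\}$. Every edge at $q$ lies on a cycle of $\Gamma'$. Since $d\le3$, the cycle space consequently induces all $2^{d-1}$ even subsets of the edges at $q$. Thus $J$ contains all these edges with probability at most $2^{1-d}=(4-d)/4$. These probabilities sum to at most $3/4$, so some $J$ has the required property.
\end{proof}

\subsection{Combining the triangular components}

Let $H$ be a triangular graph and let $X\subseteq V(H)$. A triangular component $K$ is \emph{$X$-critical} if $|V(K)|$ is even, $K$ does not absorb $V(K)$, and every vertex of $K$ that is not an attachment belongs to $X$. Theorem~\ref{thm:whole} gives the following.
\begin{equation}\label{eq:low}
\text{An $X$-critical $K$ has at least $4-a(K)$ vertices $v\in X$ that are not attachments and have $d_H(v)\le3$.}
\end{equation}

\begin{proposition}\label{prop:combine}
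Let $H$ be a $2$-connected triangular graph, and let $X\subseteq V(H)$ be even. If
\begin{equation}\label{eq:sum}
\sum_{K\ X\text{-critical}}\max\{0,\,4-a(K)\}\le3,
\end{equation}
then $H$ absorbs $X$.
\end{proposition}

\begin{proof}
Suppose first that $H$ has only one triangular component. Then $a(H)=0$, so $H$ is not $X$-critical. Hence $H$ absorbs $X$ if $X=V(H)$, and Theorem~\ref{thm:nearly} covers the remaining sets.

Now suppose that there are at least two triangular components. Form a bipartite graph $\Gamma$ whose vertices are the attachments and the triangular components, with $v$ adjacent to $K$ when $v\in V(K)$. Then $d_\Gamma(K)=a(K)$, and $\Gamma$ is connected because $H$ is. If $vK$ were a bridge of $\Gamma$, then each side of it would contain a triangular component, and $v$ would be a cut vertex of $H$. So $\Gamma$ is $2$-edge-connected.

Let $X_K^0$ be the set of vertices of $X\cap V(K)$ that are not attachments. Let $Y$ consist of the attachments in $X$ and the components $K$ with $|X_K^0|$ odd. Then $|Y|\equiv|X|\equiv0\pmod2$. By Lemma~\ref{lem:join}, there is a $Y$-join $J$ of $\Gamma$ that omits an edge at every $X$-critical component. Define
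\[
X_K=X_K^0\cup\{v: vK\in J\}.
\]
The parity condition at $K$ says that $X_K$ is even. The parity conditions at the attachments say that the symmetric difference of all the sets $X_K$ is $X$.

If $X_K\ne V(K)$, then $K$ absorbs $X_K$ by Theorem~\ref{thm:nearly}. If $X_K=V(K)$, then $J$ contains every edge at $K$, so $K$ is not $X$-critical. In this case $|V(K)|$ is even and all non-attachments of $K$ lie in $X$, so $K$ must absorb $V(K)$. The triangular components are edge-disjoint, and Lemma~\ref{lem:basic}(2) finishes the proof.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[\bf Proof of Theorem~\ref{thm:XZ}]
(1) Take $H=G$ and $X=O(G)$. The vertices counted in~\eqref{eq:low} have odd degree at most three, so they are $3$-vertices. Each of them lies in just one triangular component. Therefore the sum in~\eqref{eq:sum} is at most the number of $3$-vertices of $G$. By Proposition~\ref{prop:combine}, $G$ absorbs $O(G)$, and Lemma~\ref{lem:basic}(1) applies.

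(2) Contracting a digon creates no new edge-cut, and each remaining edge still lies in a cycle of length at most three. Also, an orientation of the contracted graph with zero boundary extends to one of $G$: orient any other edges parallel to the digon arbitrarily, and use the digon to correct the boundary at its two ends. By induction we may thus assume that $G$ is simple.

Every block with an edge is then $2$-connected and triangular. The three edges at a $3$-vertex of a block form an edge-cut of $G$, and different $3$-vertices of the block give different cuts. So every block admits a nowhere-zero $3$-flow by (1), and hence so does $G$.
\end{proof}

For Theorem~\ref{thm:main} we need one more result of Li, Li, Luo and Su.

\begin{theorem}[{\cite[Theorem 3.11]{LLLS}}]\label{thm:wheel}
Suppose that a wheel $W$ is a proper subgraph of a $2$-connected graph $G$, and that $G/W$ has a nowhere-zero $3$-flow. Then $G$ has an $S^1$-flow.
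\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
We start with (2). Put $X=O(G)$, an even subset of $V(H)$. By~\eqref{eq:low}, every $X$-critical component with at most three attachments is weak. If $\df(H)=0$, the sum in~\eqref{eq:sum} is therefore zero. If $H$ is not triangularly connected, then $2$-connectivity gives $a(K)\ge2$ for all $K$, so this sum is at most $\df(H)\le3$. In both cases $H$ absorbs $O(G)$ by Proposition~\ref{prop:combine}. By Lemma~\ref{lem:basic}(2) and~(1), $G$ admits a nowhere-zero $3$-flow.

We turn to (1). Odd crystals have no $S^1$-flow by Theorem~\ref{thm:LLLS}(2). Assume that $G$ is not an odd crystal. By (2) and Theorem~\ref{thm:thomassen}, we may suppose that $H$ is triangularly connected. If $H$ is $\Z_3$-connected, then it absorbs $O(G)$, and we finish as before. Otherwise $H$ is built from atoms as in Theorem~\ref{thm:fan}.

If all atoms are triangles, then $H$ is a spanning triangle-tree of $G$, and Theorem~\ref{thm:LLLS}(2) gives an $S^1$-flow. So let $W$ be a wheel atom. Odd wheels are odd crystals, so $W\ne G$. Since $H$ is triangularly connected, the vertices outside $W$ can be ordered so that each has two neighbors among $V(W)$ and the earlier vertices. By Lemma~\ref{lem:greedy}, $G/W$ is $\Z_3$-connected and thus admits a nowhere-zero $3$-flow. As $G$ is $2$-connected, Theorem~\ref{thm:wheel} gives an $S^1$-flow of $G$.

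The final assertion is proved in Section~\ref{sec:sharp}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Sharpness of the deficiency bound}\label{sec:sharp}

A \emph{diamond} is $K_4$ minus an edge, and its two $2$-vertices are its \emph{tips}. Let $H$ consist of disjoint triangles $a_1a_2a_3$ and $b_1b_2b_3$ together with, for $i=1,2$, a diamond with tips $a_i,b_i$ and two new vertices. Then $H$ is $2$-connected and triangular. Its weak components are the two diamonds, each with two attachments, so $\df(H)=4$. Put $G=H+a_3b_3$. This graph has $4$-vertices, so it is not an odd crystal.

Suppose that $G$ has an orientation with zero boundary. Each $3$-vertex is a source or a sink, so the two adjacent $3$-vertices of a diamond are one of each. The $i$th diamond therefore has one edge entering $a_i$ and one edge leaving it. The sum of the boundary over $\{a_1,a_2,a_3\}$ is then $\pm1$, coming from $a_3b_3$, a contradiction. So $G$ has no nowhere-zero $3$-flow.

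For graphs of maximum degree at most four, an $S^1$-flow exists only if a nowhere-zero $3$-flow does~\cite[Theorem 1.5]{LLLS}. Hence $G$ has no $S^1$-flow either.

\subsection{A conjecture on $3$-connected triangular graphs}

With no restriction on the weak components, the $S^1$-flow problem for triangular graphs contains the problem for all graphs.

\begin{proposition}
Let $F^*$ be obtained from a graph $F$ by replacing each edge $uv$ with a diamond with tips $u,m$ and a copy of $K_4$ containing $m,v$, where all vertices other than $u,v$ are new. Then $F^*$ is triangular, and it admits an $S^1$-flow if and only if $F$ does.
\end{proposition}

\begin{proof}
Clearly $F^*$ is triangular. Identify $\mathbb R^2$ with $\mathbb C$, and give the edges of a diamond unit values that are balanced at its $3$-vertices $x,y$. After a rotation, $xy$ carries $1$ from $x$ to $y$. The two edges from the tips to $x$ then carry $e^{i\pi/3}$ and $e^{-i\pi/3}$ in either order, and so do the two edges from $y$ to the tips. The net flow between the tips is $0$ or $\pm i\sqrt3$. Thus a diamond can transmit exactly the vectors of length $0$ or $\sqrt3$.

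A copy of $K_4$ is a diamond plus an edge joining its tips. It can therefore transmit every vector of length $\sqrt3$, but not the zero vector. So the two graphs in series transmit exactly the vectors of length $\sqrt3$, and the result follows by scaling.
\end{proof}

This construction relies on $2$-vertex cuts, which suggests the following.

\begin{conjecture}
Every $3$-connected triangular graph other than an odd wheel admits an $S^1$-flow.
\end{conjecture}

We have not proved this conjecture. In a $3$-connected triangular graph that is not triangularly connected, every triangular component has at least three attachments. Theorem~\ref{thm:main} therefore confirms the conjecture whenever there are at most three weak components, and in particular when there is no $3$-vertex.

\end{document}
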